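\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\dA}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CWP}{\mathrm{CWP}}
\newcommand{\CMP}{\mathrm{CMP}}
\newcommand{\DMP}{\mathrm{DMP}}
\newcommand{\eval}{\mathrm{val}}
\newcommand{\Match}{\mathsf{Match}}
\newcommand{\Probe}{\mathsf{Probe}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\eg}{\epsilon}

\begin{document}

\title{Compressed word problems in HNN-extensions with large associated subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Haubold and Lohrey reduced the compressed word problem for an HNN-extension
with fixed finite associated subgroups to that for the base group. We show that
the finite subgroups may be part of the input. For finite base groups this gives
a polynomial time algorithm, even if all groups are given by generating
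permutations. We extend the transfer theorem to virtually nilpotent associated
subgroups of polynomial distortion and, with a randomized reduction, to arbitrary
associated subgroups that are centralized by the stable letters. Examples show
that the hypotheses cannot be omitted. As an application, the compressed word
problem for every closed 3-manifold group that contains no Sol lattice is solvable
in polynomial time.
\end{abstract}

\section{Introduction}

The \emph{word problem} for a finitely generated group $G$ goes back to Dehn.
One has to decide whether a product of generators is trivial. By the theorem of
Novikov and Boone this is impossible for some finitely presented groups, see
\cite{LySch77}, but for many groups efficient algorithms exist.
In the \emph{compressed word problem} $\CWP(G)$ the product is described by a
\emph{straight-line program} (SLP), which can be exponentially shorter than the
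word itself. A polynomial time algorithm for $\CWP(G)$ yields one for the word
problem of each finitely generated group of automorphisms of $G$ \cite{Schl08}.
Such algorithms are known for free groups \cite{Loh06}, limit groups \cite{Mac10},
nilpotent groups and virtually special groups \cite{Loh14}, hyperbolic groups
\cite{HLS}, and groups that are hyperbolic relative to free abelian subgroups
\cite{HR}.

This paper is about transfer theorems for \emph{HNN-extensions}
\begin{equation}\label{HNN}
G=\langle H,t_1,\ldots,t_r \mid t_i^{-1}at_i=\varphi_i(a)\ (1\le i\le r,\ a\in A_i)\rangle ,
\end{equation}
where the $\varphi_i:A_i\to B_i$ are isomorphisms between subgroups of the
\emph{base group} $H$, called the \emph{associated subgroups}. Haubold and Lohrey
\cite{HL} proved that $\CWP(G)$ is polynomial time Turing-reducible to $\CWP(H)$
if the $A_i$ and the $B_i$ lie in fixed finite subgroups $A$ and $B$. Their bound on
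the degree of the polynomial grows with $|A|$, and they asked whether polynomial
time suffices when a finite base group is part of the input. For infinite
associated subgroups, transfer theorems are known for the uncompressed word
problem. Waack \cite{Waa90} treated the case $\varphi_i=\mathrm{id}$, and
Lohrey \cite{Loh21} treated undistorted cyclic subgroups of $H$.

We extend the theorem of Haubold and Lohrey in three ways.
\begin{enumerate}[(1)]
\item The finite associated subgroups may be part of the input. If $H$ is finite
and also part of the input, the problem is in $\mathsf P$, which answers the
above question. This remains true if all groups are given by generating
permutations, so that their orders can be exponential
(Theorem~\ref{T finite}).
\item The associated subgroups may be infinite, provided they are virtually
nilpotent and \emph{tame} in $G$. Tameness follows from polynomial distortion. The oracle is
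then the compressed membership problem for these subgroups in $H$. We also solve this
membership problem in $G$, and for that conclusion tameness is necessary as well as
sufficient (Theorem~\ref{T nilpotent}).
\item If $\varphi_i=\mathrm{id}$, no hypothesis on the $A_i$ is needed, not even
finite generation. Under randomized reductions, $\CWP(G)$ is equivalent to
$\CWP(H)$ together with deciding compressed membership in the $A_i$
(Theorem~\ref{T random}).
\end{enumerate}
Section~\ref{S amalgam} carries (1) and (2) over to amalgamated products and graphs
of groups. This gives polynomial time algorithms for some CAT(0) groups that are
not residually finite, and for all closed 3-manifold groups that contain no Sol
lattice. For the other closed 3-manifold groups, such an algorithm would
derandomize identity testing for skew arithmetic circuits. (For the uncompressed
word problem of 3-manifold groups see \cite{SZ}.) In Section~\ref{S limits} we
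show, without complexity theoretic assumptions, that the hypotheses in (2) and
the randomization in (3) cannot be omitted.

As in \cite{HL}, we compute reduced words bottom-up and find the amount of
cancellation by binary search. The new part is the test whether two compressed
words trace the same path in the Bass--Serre tree. This test moves an element of an
associated subgroup along the two words. The elements that can be moved through a
given pair of factors form a coset. We never compute this coset. We only store
the elements met so far and start a recursion when a new element lies
outside the coset they generate. This is rare, since subgroup chains are short; the same
principle underlies Sims' algorithm for permutation groups \cite{Seress}. To bound the number of
pairs of factors we use periodicity, following the algorithms for compressed strings
in \cite{Pla94,Lif07}. Here a period is a group element, which has to be learned
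during the computation, and we need a version of the theorem of Fine and Wilf
\cite{FW} for such periods. The proof of (3) combines Plandowski's top-down method
\cite{Pla94} with the random subproducts of \cite{BCFLS}.

\section{Preliminaries}

The \emph{positions} of a word $w=a_1\cdots a_m$ are $0,\ldots,m$. We write
$w[i:j]=a_{i+1}\cdots a_j$, $w[:j]=w[0:j]$ and $w[i:]=w[i:m]$. A word over the
generators of a group also denotes the element it represents. A sequence
$g_1,\ldots,g_m$ of group elements is \emph{independent} if
$g_j\notin\langle g_1,\ldots,g_{j-1}\rangle$ for all $j$. We write $\le_T^P$ for
deterministic polynomial time Turing-reducibility. Oracles may compute functions.

\subsection{Straight-line programs}

An SLP is an acyclic context-free grammar with one production for each variable.
Its size is the total length of the right-hand sides. A variable $X$ derives a single
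word $\eval(X)$, and we often write $X$ for this word. We use the
following facts, see \cite{Loh14}. Chomsky normal forms, lengths, the letter at a
given position, and the position of the $k$-th letter from a given subalphabet
can be computed in polynomial time, and so can SLPs for inverses and homomorphic images. A $k$-th
power needs $O(\log k)$ additional productions. In an SLP in Chomsky normal
form with at most $n$ variables, all lengths are at most $2^n$, and a given
factor of a variable $X$ can be written in polynomial time as a product of at most
$2n$ variables. If $|X|\ge2$, these can be taken shorter than $X$. A \emph{composition system} may
also use expressions $Y[i:j]$ in right-hand sides. It can be converted into an SLP
in polynomial time \cite{Hag00}.

For an element $g$ of a group $G$ with a given finite generating set, the
\emph{cost} $\|g\|$ is the least size of an SLP over the generators and their
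inverses that represents $g$. The problem $\CWP(G)$ asks whether a given SLP
represents $1$.

\subsection{HNN-extensions}\label{S HNN}

Let $G$ be as in (\ref{HNN}) with $r\ge1$, and let $\Sigma$ be a finite generating set of
$H$, closed under inverses. The elements of $T=\{t_1^{\pm1},\ldots,t_r^{\pm1}\}$
are the \emph{stable letters}. For $s=t_i$ put $A_s=A_i$ and $\varphi_s=\varphi_i$,
and for $s=t_i^{-1}$ put $A_s=B_i$ and $\varphi_s=\varphi_i^{-1}$. Thus
$s^{-1}as=\varphi_s(a)$ for $a\in A_s$. A word over $\Sigma\cup T$ is \emph{reduced}
if it has no factor $s^{-1}hs$ where $h\in\Sigma^*$ represents an element of
$A_s$. By Britton's lemma, $H$ embeds into $G$, and a reduced word represents an
element of $H$ only if it contains no stable letter \cite{LySch77}.

An \emph{edge} (of the Bass--Serre tree) is a pair $(gA_s,s)$ with $g\in G$ and
$s\in T$. The group $G$ acts on edges from the left, and the stabilizer of
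$\eg_s=(A_s,s)$ is $A_s$. The \emph{$k$-th edge} of a word
$h_0s_1h_1\cdots s_mh_m$ with $h_i\in\Sigma^*$ and $s_i\in T$ is
$h_0s_1\cdots h_{k-1}\,\eg_{s_k}$.

\begin{lemma}\label{L cancel}
Let $y,z$ be reduced, and let $k$ be maximal such that $y^{-1}$ and $z$ have the
same first $k$ edges. If $k=0$, then $yz$ is reduced. Otherwise write
$y=y_1s^{-1}y_2$ and $z=z_1sz_2$, where $y_2$ and $z_1$ contain $k-1$ stable
letters each. Then $c=y_2z_1$ lies in $A_s$, and for every $h\in\Sigma^*$
representing $\varphi_s(c)$, the word $y_1hz_2$ is reduced and equal to $yz$ in $G$.
\end{lemma}

\begin{proof}
The $k$-th edges are $y_2^{-1}\eg_s$ and $z_1\eg_s$, so their equality means
$y_2z_1\in A_s$. A forbidden factor in $y_1hz_2$ (or in $yz$ if $k=0$) would have
to begin in $y$ and end in $z$. By the same calculation the $(k+1)$-st edges would
then agree. \qed
\end{proof}

A \emph{step} is a triple $(s,h,s')$ with $s,s'\in T$ and $h\in\Sigma^*$, where $h$ is
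given by an SLP. It represents the element $sh$. A \emph{track} is a word of steps of the form
$$x=(s_0,h_1,s_1)(s_1,h_2,s_2)\cdots(s_{m-1},h_m,s_m).$$
Its \emph{type} at position $i$ is $s_i$, and its edge at position $i$ is
$\eg_i(x)=x[:i]\,\eg_{s_i}$. An empty factor $x[i:i]$ keeps the type $s_i$. We have
\begin{equation}\label{E edges}
\eg_{i+k}(x)=x[:i]\;\eg_k(x[i:]).
\end{equation}
Let $x,y$ be tracks of the same length. We say that $c\in G$ \emph{matches $x$
with $y$} if $c\,\eg_i(x)=\eg_i(y)$ for $0\le i\le|x|$. Equivalently, at every
position $i$ both tracks have the same type $s_i$, and
$y[:i]^{-1}c\,x[:i]\in A_{s_i}$. (These are the connecting elements of \cite{HL}.)
If $|x_1|=|y_1|$, then by (\ref{E edges}), $c$ matches $x_1x_2$ with $y_1y_2$ if and
only if $c$ matches $x_1$ with $y_1$ and $y_1^{-1}cx_1$ matches $x_2$ with $y_2$.
Finally, for $0\le d\le|x|$, we call $z\in G$ a \emph{$d$-shift} of $x$ if
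$z\,\eg_i(x)=\eg_{i+d}(x)$ for $0\le i\le|x|-d$.

The \emph{track of the word} $h_0s_1h_1\cdots s_mh_m$ is
$(s_1,h_1,s_2)\cdots(s_{m-1},h_{m-1},s_m)$. The track of a product $YZ$ consists of
the tracks of $Y$ and $Z$ and at most one step between them. Hence an SLP for a
word yields in polynomial time an SLP for its track, over an alphabet of
polynomially many steps.

\subsection{Nilpotent groups and membership problems}

Let $N$ be finitely generated and virtually nilpotent. Fix a nilpotent normal
subgroup $N_1$ of finite index, a transversal, and a Mal'cev basis
$b_1,\ldots,b_k$ of $N_1$ as in \cite{MMNV}. The subgroups
$N_i=\langle b_i,\ldots,b_k\rangle$ form a central series with cyclic factors.
The \emph{normal form} of an element of $N$ consists of its transversal element and
its Mal'cev coordinates, written in binary.

\begin{lemma}\label{L nilpotent}
For fixed $N$ the following hold.
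\begin{enumerate}[(a)]
\item An element of word length $L$ has a normal form with $O(\log(L+2))$ bits, and
an element with a $b$-bit normal form has word length $2^{O(b)}$. Normal forms and
SLPs can be converted into each other in polynomial time.
\item Given normal forms of $a,a_1,\ldots,a_m$, one can decide in polynomial time
whether $a\in\langle a_1,\ldots,a_m\rangle$, and if so compute an SLP for $a$ over
the $a_j^{\pm1}$.
\item An independent sequence of elements with normal forms of at most $b$ bits has
length $O(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N=N_1$, (a) is shown in \cite{MMNV}. In general one first applies Schreier
rewriting to the SLP, using one copy of each variable for each coset of $N_1$.

For (b) let $U=\langle a_1,\ldots,a_m\rangle$. Coset representatives and Schreier
generators for $U\cap N_1$ in $U$ are words of bounded length in the $a_j$. So we
may assume that all elements lie in $N_1$. The Euclidean algorithm gives a
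product $g$ of powers of the $a_j$ that generates $UN_2/N_2$. Multiply $a$ and the
$a_j$ by powers of $g$ to obtain $a',a_j'\in N_2$; if this is impossible for $a$,
then $a\notin U$. The $a_j'$ and the iterated commutators $[a_j',g,\ldots,g]$ of length at
most the class of $N_1$ generate a subgroup $K$ that is normalized by $g$, and
$U=K\langle g\rangle$. Hence $U\cap N_2$ is generated by $K$ and the least positive
power of $g$ in $N_2$, if there is one. We continue with $a'$ and these generators in $N_2$. There are
$k$ such stages, and $k$ is a constant.

For (c) we use the cube argument of \cite{BaSz}. If $g_1,\ldots,g_m$ is
independent, then the $2^m$ products $g_1^{e_1}\cdots g_m^{e_m}$ with
$e_j\in\{0,1\}$ are distinct, as one sees from the last exponent in which two of
them differ. Their word length is at most $m2^{O(b)}$. Since $N$ has polynomial growth,
$m=O(b+\log m)$. \qed
\end{proof}

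For a subgroup $A$ of a finitely generated group $G$, the decision problem
$\DMP(G,A)$ asks whether a given SLP over the generators of $G$ represents an
element of $A$. If $A$ is finitely generated and virtually nilpotent, the
\emph{compressed membership problem} $\CMP(G,A)$ asks in addition for the normal
form of this element. Note that $\CWP(G)\le_T^P\CMP(G,A)$.

\begin{definition}
A subgroup $A\le G$ is \emph{tame} in $G$ if it is finitely generated and virtually
nilpotent, and there is a polynomial $p$ such that each $a\in A$ has word length at
most $2^{p(\|a\|)}$ in $A$. Here the cost $\|a\|$ is taken in $G$.
\end{definition}

By Lemma~\ref{L nilpotent}(a), the last condition says exactly that the outputs of $\CMP(G,A)$
have polynomial length. It holds if $A$ is at most polynomially distorted in $G$.
Conjugates of tame subgroups are tame, and by Lemma~\ref{L nilpotent}(b) so are
their subgroups. If $A\le H\le G$ with $H$ finitely generated, and $A$ is tame in $G$, then $A$ is tame in $H$.

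\section{Compressed word problem of an HNN-extension}\label{S main}

In this section we prove the following two theorems.

\begin{theorem}\label{T finite}
Consider the compressed word problem for the group (\ref{HNN}), where $r$ and the
isomorphisms $\varphi_i:A_i\to B_i$ belong to the input.
\begin{enumerate}[(a)]
\item Let $H$ be fixed. Let the $A_i$ and $B_i$ be finite and given by lists of SLPs
for their elements, and let the $\varphi_i$ be given by tables. Then the problem is
polynomial time Turing-reducible to $\CWP(H)$.
\item Let $H$ be a finite permutation group that also belongs to the input. Let $H$
and the $A_i$ be given by generators, and the $\varphi_i$ by the images of the
generators. Then the problem is $\mathsf P$-complete.
\end{enumerate}
\end{theorem}

A multiplication table is a special case of the input in (b), by the regular representation.

\begin{theorem}\label{T nilpotent}
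Let $G$ be a fixed HNN-extension (\ref{HNN}) whose associated subgroups are finitely
generated and virtually nilpotent. If they are tame in $G$, then $\CWP(G)$ and all
problems $\CMP(G,A_s)$ are polynomial time Turing-reducible to
$\{\CMP(H,A_s)\mid s\in T\}$. Consequently, the following are equivalent:
\begin{enumerate}[(a)]
\item All problems $\CMP(G,A_s)$ can be solved in polynomial time.
\item All problems $\CMP(H,A_s)$ can be solved in polynomial time, and all $A_s$ are
tame in $G$.
\end{enumerate}
\end{theorem}

Both theorems come from one algorithm. Consider a family of HNN-extensions, each
with a finite description, whose size we denote by $D$. Suppose that the elements of
each $A_s$ are named by unique bit strings, their \emph{codes}. We call the family
\emph{effective} relative to an oracle if the tasks (E1)--(E3) can be solved with this
oracle in time polynomial in $D$ and the size of the arguments, and (E4) and (E5)
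hold for some increasing polynomial $p$.
\begin{enumerate}[(E1)]
\item Given $s$ and an SLP over $\Sigma$, decide whether it represents an element of
$A_s$, and if so compute the code.
\item Given $s$ and the code of $a\in A_s$, compute SLPs over $\Sigma$ for $a$ and
$\varphi_s(a)$.
\item Given $s$ and the codes of $a,a_1,\ldots,a_m\in A_s$, decide whether
$a\in\langle a_1,\ldots,a_m\rangle$, and if so compute an SLP for $a$ over the
$a_j^{\pm1}$.
\item The code of $a\in A_s$ has length at most $p(D+\|a\|)$, with the cost taken in $G$.
\item An independent sequence in $A_s$ with codes of length at most $b$ has length
at most $p(D+b)$.
\end{enumerate}
By (E1) and (E2), we can evaluate products, and more generally SLPs, over coded elements of $A_s$.

\begin{proposition}\label{P main}
For an effective family one can compute in polynomial time with the oracle, from the
description of $G$ and an SLP $\dA$ over $\Sigma\cup T$, an SLP for a reduced word
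that represents the same element of $G$.
\end{proposition}

Sections~\ref{S reduce}--\ref{S time} contain the proof. We fix an effective family, and
all algorithms may use its oracle.

\subsection{Reducing to a matching problem}\label{S reduce}

The \emph{matching problem} is the following.

\medskip\noindent
INPUT: The description of $G$, SLPs for tracks $x,y$ of the same positive length and with
the same initial type $s$, and the code of an element $c\in A_s$.

\smallskip\noindent
OUTPUT: The code of $y^{-1}cx$ if $c$ matches $x$ with $y$, and ``no'' otherwise.

\begin{lemma}\label{L reduce}
Proposition~\ref{P main} holds if the matching problem can be solved in polynomial time.
\end{lemma}

\begin{proof}
We follow \cite[Section~3.1]{HL}, but have to control the size of the inserted
elements. Let $\dA$ be in Chomsky normal form. We build a composition system with a
variable $X'$ for each variable $X$ of $\dA$, such that $X'$ is reduced, $X'=X$ in $G$, and
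\begin{itemize}
\item[$(*)$] every prefix of $X'$ that ends immediately before or after a stable letter is equal
in $G$ to a prefix of $X$.
\end{itemize}
Terminal productions are copied. For $X\to YZ$ we apply Lemma~\ref{L cancel} to
$y=\eval(Y')$ and $z=\eval(Z')$. Let $y^{-1}=h_0s_1\cdots$ and $z=h_0's_1'\cdots$,
and suppose that both words have at least $k\ge1$ stable letters. Their first $k$
edges agree if and only if $s_1=s_1'$, the element $c_0=h_0^{-1}h_0'$ lies in
$A_{s_1}$, and $c_0$ matches the first $k-1$ steps of the track of $z$ with those
of the track of $y^{-1}$. So binary search finds the maximal $k$. If $k=0$, we put
$X'\to Y'Z'$. Otherwise the test for this $k$ also gives the code of
$c=y_2z_1$. By (E2) we obtain an SLP with start variable $C$ for $\varphi_s(c)$, and we put
$X'\to Y'[:i]\,C\,Z'[j:]$, where $Y'[:i]=y_1$ and $Z'[j:]=z_2$.

A prefix of $X'$ as in $(*)$ either is such a prefix of $Y'$, or is equal in $G$ to $Y$ times such
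a prefix of $Z'$. So $(*)$ is preserved. By $(*)$, $y_2$ is equal to a suffix of $Y$ and
$z_1$ to a prefix of $Z$. Thus $c$ is represented by a factor of $X$, and
$\|c\|=O(|\dA|)$. By (E4) and (E2), the size of the SLP for $\varphi_s(c)$ is bounded by a fixed
polynomial in $D+|\dA|$, regardless of the earlier stages. Hence the composition
system has polynomial size throughout. \qed
\end{proof}

\subsection{A periodicity lemma}\label{S period}

Fix an instance of the matching problem. We combine the SLPs for the two tracks into one SLP
in Chomsky normal form without useless variables. Let $X_0$ and $Y_0$ be the variables for $x$
and $y$, and let $c_{\mathrm{in}}$ be the given element. Let $n\ge2$ bound the sum of $D$, the size
of this SLP, the sizes of the SLPs in its steps, and the size of the SLP for
$c_{\mathrm{in}}$ from (E2).

Put $M=Cn^4$, where the absolute constant $C$ is determined in Lemma~\ref{L correct}.
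If $\|y\|,\|z\|\le M$ and $0\le j<\lambda$, then $y^{-1}z$ and $z^{-j}[y,z]z^j$ have
cost at most $C'(M+\log\lambda)$ for an absolute constant $C'$; here
$[y,z]=y^{-1}z^{-1}yz$. Choose an integer $\lambda$, polynomially bounded in $n$, with
$\lambda>p(n+p(n+C'(M+\log\lambda)))$. By (E4) and (E5),
\begin{equation}\label{E chain}
\text{no $A_s$ contains an independent sequence of $\lambda$ such elements.}
\end{equation}
Let $\Lambda=\lambda+2$.

\begin{lemma}\label{L period}
Let $z$ be a $d$-shift of a track $x$ and let $y$ be an $e$-shift of $x[:\ell]$, where
$1\le e\le d$, $\Lambda d\le\ell\le|x|$ and $\|y\|,\|z\|\le M$. Then $y$ is an
$e$-shift of $x$.
\end{lemma}

\begin{proof}
Extend the sequence $\eg_i=\eg_i(x)$ to all $i\ge0$ by $\eg_{i+d}=z\eg_i$. Let
$y_j=z^{-j}yz^j$ and $k_j=y_j^{-1}y_{j+1}=z^{-j}[y,z]z^j$. For $0\le i<d$ and
$0\le j\le\lambda$ we have $i+jd+e\le\ell$, and hence $y_j\eg_i=\eg_{i+e}$. So
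$k_0,\ldots,k_{\lambda-1}$ fix $\eg_0,\ldots,\eg_{d-1}$. In particular they lie in
the stabilizer $A_s$ of $\eg_0$. By (\ref{E chain}) there is $m<\lambda$ such that
$k_m$ lies in $K=\langle k_0,\ldots,k_{m-1}\rangle$. Then $z^{-1}Kz\le K$, so
$k_j\in K$ for all $j\ge0$. Thus all $k_j$ fix $\eg_0,\ldots,\eg_{d-1}$, and
$y_j\eg_i=y_0\eg_i=\eg_{i+e}$ for all $j\ge0$ and $i<d$. This means
$y\eg_{i+jd}=\eg_{i+jd+e}$. \qed
\end{proof}

\subsection{The matching algorithm}\label{S algorithm}

For each variable $X$ with $|X|\ge2$ the algorithm stores integers $d\ge1$, $m\ge0$ and
$\ell$ with $|X|=\ell+md$. The variable is in one of two states.
\begin{itemize}
\item $X$ is \emph{plain}: $d=\lceil|X|/\Lambda\rceil$, $m=0$ and $\ell=|X|$.
\item $X$ is \emph{periodic}: $\Lambda d\le\ell<(\Lambda+1)d$, and a $d$-shift $z$ of
$X$ is known. It is stored as the code of $a=X[:d]^{-1}z$, which lies in $A_s$ for the
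initial type $s$ of $X$.
\end{itemize}
In both states $\max\{2,d\}\le\ell\le(\Lambda+1)d$. We call $P=X[:\ell]$ the
\emph{head} of $X$. Below, $d,m,\ell,z,a,P$ always belong to the variable called $X$.

Initially all variables are plain. The algorithm works in \emph{rounds}. Each round starts
with the call $\Match(X_0,Y_0,0,c_{\mathrm{in}})$, and if this call returns, its result
is the output. There are three procedures. A call has an \emph{assertion}, which it has to
verify, and a \emph{value}, whose code it has to return.
\begin{itemize}
\item $\Match(X,V,i,c)$ asserts that $c$ matches $X$ with $V[i:i+|X|]$. Its value is
$V[i:i+|X|]^{-1}cX$.
\item $\Probe_k(X,V,i,c)$, for $k\in\{d,\ell\}$, asserts that $c$ matches $P$ with
$V[i:i+\ell]$. Its value is $V[i:i+k]^{-1}c\,X[:k]$.
\item $\Run_q(X,V,i,c)$ asserts that for $0\le j<q$ the element
$c_j=V[i:i+jd]^{-1}cz^j$ matches $P$ with $V[i+jd:i+jd+\ell]$. Its value is $c_q$.
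The intervals $[i+jd,i+jd+\ell]$ with $0\le j<q$ are its \emph{windows}. For $q=0$ the call just
returns $c$; for $q>0$ the variable $X$ is periodic.
\end{itemize}
In every call, $V$ is a variable that contains the positions mentioned, the initial type $s$
of $X$ is the type of $V$ at $i$, and $c$ is a coded element of $A_s$. In the
procedures below, this precondition follows from the assertions of the preceding calls.

To \emph{walk} a product of variables $X_1\cdots X_k$ from $(V,i,c)$ means to call
$\Match(X_1,V,i,c)$, then $\Match(X_2,V,i+|X_1|,c')$ with the value $c'$ just
returned, and so on.

\paragraph{The procedure $\Match$.}
Suppose that $X$ is a single step $(s,h,s')$, and let $V[i:i+1]=(s,h',s'')$. We test with (E2) and (E1) whether
$s'=s''$ and $h'^{-1}\varphi_s(c)h\in A_{s'}$. If so, we return this element. If
not, the whole algorithm stops with the answer ``no''. For $|X|\ge2$ we compute
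$$c'=\Probe_\ell(X,V,i+md,\Run_m(X,V,i,c)).$$
If $m=0$, we return $c'$. Otherwise we also compute
$$c''=\Probe_\ell(X,X,md,\Run_m(X,X,0,1))$$
and return $c'c''^{-1}$.

\paragraph{The procedure $\Probe$.}
First we descend from $V$ to the lowest variable that contains the interval
$[i,i+\ell]$, and adjust $i$. Now $V\to V_1V_2$ with $i<|V_1|<i+\ell$. We write
$X[:k]$ and $X[k:\ell]$ as products of variables shorter than $X$ and walk the whole product from
$(V,i,c)$. We return the value that was obtained after $X[:k]$.

\paragraph{The procedure $\Run$.}
Let $q>0$ and $V\to V_1V_2$. From left to right, the windows fall into three groups: those
inside $V_1$, at most $\Lambda+1$ that have $|V_1|$ in their interior, and those inside $V_2$. We treat them in
this order, passing each value on. The first and the last group, if nonempty, are handled by one call of $\Run$ for
$V_1$ and for $V_2$, respectively. For each window of the middle group we call $\Probe_d$ and multiply the
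result by $a$ on the right. This turns $c_j$ into $c_{j+1}$.

A call of $\Run$ with $q>0$ is \emph{full} if $i<d$ and $i+qd+\ell>|V|$, that is, if no further
window fits into $V$ on either side. In this case $q$ is determined by $X$, $V$ and $i$.

\paragraph{Tables.}
Calls of $\Probe$ (after the descent) and full calls of $\Run$ are \emph{tabled}. The
\emph{key} of such a call consists of the procedure and all its parameters except $c$. For
each key there is a table, empty at the start of a round, of pairs
$(u_0,v_0),\ldots,(u_k,v_k)$ of arguments and values of earlier calls. Only nonempty tables are stored.

Before a tabled call is executed, we check whether its table is nonempty and
$u_0^{-1}c\in\langle u_0^{-1}u_1,\ldots,u_0^{-1}u_k\rangle$. If so, (E3) gives an SLP for a
word $W$ with $c=u_0W(u_0^{-1}u_1,\ldots,u_0^{-1}u_k)$, and we immediately return
\begin{equation}\label{E table}
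v_0\,W(v_0^{-1}v_1,\ldots,v_0^{-1}v_k).
\end{equation}
Otherwise the call is executed. When its value has been computed, we look for a nonempty table, of
either procedure, with the same $X$ and $V$ and a position $i'$ with
$0<|i-i'|\le d/2$. If there is none, we append the new pair to the table of the call and return. If
there is one, we perform a learning step.

\paragraph{Learning a period.}
Now we have positions $i<i'$ (after renaming) with $e=i'-i\le d/2$, and elements $c,c'$ that match $P$ with
$V[i:i+\ell]$ and with $V[i':i'+\ell]$, respectively. Let
\begin{equation}\label{E learn}
y=c^{-1}\,V[i:i']\,c'.
\end{equation}
We write $X[:e]$ as a product of variables and walk it from $(V,i,c)$. This gives
$b=V[i:i']^{-1}c\,X[:e]$, and hence the code of $b^{-1}c'=X[:e]^{-1}y$. We make $X$
periodic with $e$ and $y$ in place of $d$ and $z$, recompute $m$ and $\ell$, abandon all open calls, and start a new round.

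The new $m$ and $\ell$ exist because $|X|\ge\Lambda e$. This is clear if $X$ was
periodic. If $X$ was plain, then $d\ge2e\ge2$ and $|X|>\Lambda(d-1)\ge\Lambda e$.
A learning step at least halves one of the numbers $d$, so there are at most $n^2+1$ rounds.

\subsection{Correctness and running time}\label{S time}

\begin{lemma}\label{L correct}
For a suitable absolute constant $C$, the following hold in every round.
\begin{enumerate}[(a)]
\item For each periodic variable $X$, the element $z$ is a $d$-shift of $X$.
\item A call that computes a result has a true assertion, and the result is its value. If the assertion of a call is true,
then so are the assertions of all calls it makes.
\item All arguments and values, the elements $z$ and $a$, and the element
(\ref{E learn}) have cost at most $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the rounds. In the first round (a) is void. Assume (a).

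We prove (b) by induction along the computation. For single steps, $\Probe$ and $\Run$ it
follows from the definitions and (\ref{E edges}). Consider $\Match(X,V,i,c)$ with
$m>0$. For $j\le m$ and $k\le\ell$ we have $z^j\eg_k(P)=\eg_{k+jd}(X)$. So $c_j$ matches $P$
with $V[i+jd:i+jd+\ell]$ if and only if $c\,\eg_k(X)=\eg_k(V[i:])$ for all
$k\in[jd,jd+\ell]$. For $0\le j\le m$ these intervals cover $[0,|X|]$. Hence the two assertions involved in
$c'$ are together equivalent to the assertion of $\Match$. For the same reason, those involved in $c''$
are always true. Moreover,
$$c'=V[i:i+|X|]^{-1}cz^mP\qquad\text{and}\qquad c''=X^{-1}z^mP,$$
so $c'c''^{-1}$ is the required value.

For a fixed key, the assertion says that $c$ maps certain fixed edges to certain
fixed edges, and the value is $\alpha^{-1}c\beta$ for fixed $\alpha,\beta\in G$. So the
elements with a true assertion form a left coset of a subgroup, and
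$v_0^{-1}v_j=\beta^{-1}u_0^{-1}u_j\beta$. This justifies (\ref{E table}). The calls in a learning
step have true assertions because $c$ matches $P$ with $V[i:i+\ell]$.

For (c), we build, only for the analysis, a single SLP over $\Sigma\cup T$ that contains with each variable
one for its inverse. Initially it has size $O(n)$ and represents $c_{\mathrm{in}}$ and all variables of the
instance. Every learned shift will be added to it. A \emph{move} turns an element $\gamma$ into
$f^{-1}\gamma z^jf'$, where $f$ and $f'$ are factors of variables, $z$ is a known shift or $1$, and
$0\le j\le2^n$. A move enlarges the SLP by $O(n)$. Consider the arguments and values of the calls
for a variable $X$, and of the calls of $\Match$ made directly in a probe or a learning step for $X$. By (b),
each of them arises by at most two moves from $1$ or from the last argument of some call
$\Match(X,\ldots)$ of this round. Probes and learning steps only call shorter variables. By induction on decreasing $|X|$,
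every argument and value therefore arises from $1$ or $c_{\mathrm{in}}$ by at most $2n$ moves. So adding any one
of the elements in (c) enlarges the SLP by $O(n^2)$. Only one shift per round is added permanently,
and the size stays $O(n^4)$. The implied constant is absolute; in particular it does not depend on $\Lambda$.

It remains to prove (a) for the next round. For $k\le\ell-e$ we have
$$V[i:i']\,c'\eg_k(P)=\eg_{k+e}(V[i:])=c\,\eg_{k+e}(P),$$
so $y$ is an $e$-shift of $P$. If $X$ was plain, then $P=X$. If $X$ was periodic,
then $y$ is an $e$-shift of $X$ by (c) and Lemma~\ref{L period}. \qed
\end{proof}

By (b), every answer of the algorithm is correct. The next lemma therefore completes the proof of
Proposition~\ref{P main}.

\begin{lemma}
Each round takes polynomial time.
\end{lemma}

\begin{proof}
By Lemma~\ref{L correct}(c) and (E4), all codes have polynomial length. So it is enough to count calls.

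Fix $X$ and $V$. Distinct positions $i$ with a nonempty table differ by more than
$d/2$. For $\Probe$ they lie strictly between $|V_1|-\ell$ and $|V_1|$, and for $\Run$ they lie in $[0,d)$.
Hence there are $O(\Lambda)$ nonempty tables for $X$ and $V$. Along a chain of nested calls, the variable $X$ gets
shorter at each call of $\Match$, and between two such calls the nested calls of $\Run$ descend in the SLP. So at most
$O(n^2)$ calls are open at any time, and no two of them have the same key. It follows that in each table the
sequence $u_0^{-1}u_1,\ldots,u_0^{-1}u_k$ is independent, and $k<\lambda$ by (\ref{E chain}). An executed
tabled call either adds an entry to a table or stays open. Thus $O(n^2\Lambda^2)$ tabled calls are executed.

Now take any executed call of $\Run$ and follow its recursion until tabled calls are reached. A recursive call that has neither the first
nor the last window of the original call is full. So on each level there are at most two calls that are not full, and
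$O(n\Lambda)$ calls are made altogether. A call of $\Match$ makes at most four calls. An executed probe or a
learning step makes $O(n)$ calls of $\Match$. Hence the total number of calls is polynomial. \qed
\end{proof}

\subsection{Finishing the proofs of Theorems~\ref{T finite} and~\ref{T nilpotent}}

For an effective family, Proposition~\ref{P main} and Britton's lemma let us decide whether an SLP represents an element of $H$,
and if so find an SLP over $\Sigma$ for it. Then (E1) tells whether the element lies in $A_s$, what its code is, and whether it is $1$.
It remains to check effectiveness.

\medskip\noindent\emph{Proof of Theorem~\ref{T finite}.}
In (a), the code of an element is its first index in the list. Task (E1) takes one query to $\CWP(H)$ per list entry, (E2)
is a lookup, and (E3) is a search in the multiplication table of $A_s$, which (E1) provides.

In (b), the code of an element is the permutation itself. We add the given generators of the $A_i$ and their images to $\Sigma$.
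Membership in a permutation group can be decided in polynomial time, and a member can be expressed by an SLP over the given
generators \cite{Seress}. This gives (E1) and (E3). It also gives (E2), since we can replace the generators by their images.

In both cases (E4) is trivial, and an independent sequence has length at most $\log_2|A_s|$, which is polynomial in $D$. The problem in (b) is
$\mathsf P$-hard already for the free group of rank two \cite{Loh06}. \qed

\medskip\noindent\emph{Proof of Theorem~\ref{T nilpotent}.}
The codes are the normal forms. Then (E1) is the oracle, (E4) is tameness, and (E2), (E3) and (E5) follow from
Lemma~\ref{L nilpotent}. This proves the reduction and that (b) implies (a). Conversely, $\CMP(H,A_s)$ is a restriction of
$\CMP(G,A_s)$, and a polynomial time algorithm has outputs of polynomial length. \qed

\section{Amalgamated products and graphs of groups}\label{S amalgam}

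Consider a finite connected graph of groups with at least one edge, whose vertex groups $H_v$ have disjoint finite symmetric generating sets
$\Sigma_v$; see \cite{Serre}. An amalgamated product is the case of two vertices and one edge. Let $\widehat G$ be the
HNN-extension of the free product of the $H_v$ with one stable letter for each edge. A word is a \emph{path} if it can be read along the
graph, the letters of $\Sigma_v$ being loops at $v$. The fundamental group $G$ is the subgroup of $\widehat G$ formed by the closed paths at a base vertex.
A change of the base vertex is a conjugation in $\widehat G$. We give elements of $G$ by SLPs for closed paths.

\begin{theorem}\label{T graph}
Theorems~\ref{T finite} and~\ref{T nilpotent} hold for fundamental groups of graphs of groups, with the vertex groups in place of
$H$ and the edge groups in place of the $A_s$. In Theorem~\ref{T finite} the graph belongs to the input, and in part (a) the vertex groups are taken
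from a fixed finite list.
\end{theorem}

\begin{proof}
Killing the stable letters of a spanning tree gives a retraction $\widehat G\to G$ that maps each $H_v$ onto its copy in $G$. So edge groups that are tame in $G$
are tame in $\widehat G$. We run the algorithm of Section~\ref{S main} for $\widehat G$, and let (E2) return words over the appropriate $\Sigma_v$.
Factors of paths are paths, and Lemma~\ref{L cancel} turns paths into paths with the same ends. Task (E1) is applied only to products of elements of one $A_s$, to the
word $h_0^{-1}h_0'$ in Lemma~\ref{L reduce}, to the word $h'^{-1}\varphi_s(c)h$ in $\Match$, and to the final word if it has no stable letter. Each of these is a word over a single $\Sigma_v$. Hence
(E1) is only needed for the vertex groups, and the proofs apply unchanged. \qed
\end{proof}

The construction can be iterated. Let $\mathcal C$ be the class of finitely generated groups $G$ such that $\CMP(G,N)$ can be solved in polynomial
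time for every tame subgroup $N$. The case $N=1$ shows that $\CWP(G)\in\mathsf P$ for $G\in\mathcal C$. Finitely generated virtually nilpotent groups belong to $\mathcal C$ by
Lemma~\ref{L nilpotent}. So do hyperbolic groups: their tame subgroups are virtually cyclic, their compressed word problem is in $\mathsf P$ \cite{HLS}, and one can find in polynomial time
an exponent $j$ with $g^j=\eval(\dA)$ if there is one \cite{Loh21}.

\begin{theorem}\label{T closure}
If all vertex groups belong to $\mathcal C$ and all edge groups are tame in $G$, then $G$ belongs to $\mathcal C$.
\end{theorem}

\begin{proof}
By the proof of Theorem~\ref{T graph} we can compute reduced paths in polynomial time. Let $N$ be tame in $G$. We may replace $N$ by a conjugate and, by testing each coset,
by a nilpotent subgroup of finite index. Then $N$ either fixes a vertex of the Bass--Serre tree of $G$ or acts nontrivially by translations on a line \cite[I.6.5]{Serre}.

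In the first case we may assume $N\le H_v$ for the base vertex $v$. We reduce the input. If no stable letter remains, we apply the algorithm for $\CMP(H_v,N)$.

In the second case we may assume that the line contains the base vertex of the tree, with stabilizer $H_v$. Then $N=N_0\langle g\rangle$, where $N_0\le H_v$ is the kernel of the action on the line and $g$ translates by some $\tau>0$.
An element $w\in N_0g^j$ moves the base vertex by $|j|\tau$, and this distance is the number of stable letters in a reduced path for $w$. So an input $w$ leaves at most two candidates for $j$. For each of them we apply the first case to $wg^{-j}$ and $N_0$.
If $w\in N$, we obtain an SLP for $w$ over generators of $N$, and hence its normal form. \qed
\end{proof}

Finitely generated abelian subgroups of CAT(0) groups are undistorted \cite{BH}. This gives:

\begin{corollary}
If a CAT(0) group is the fundamental group of a finite graph of groups from $\mathcal C$ with virtually abelian edge groups, then its compressed word problem is in $\mathsf P$.
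\end{corollary}

This applies to Wise's non-Hopfian group \cite{Wise} and to the CAT(0) groups of Leary and Minasyan \cite{LM}, which are HNN-extensions of free abelian groups. Wise's group and the non-biautomatic examples in \cite{LM} are not
residually finite, and so they are neither linear nor virtually special.

By a \emph{Sol lattice} we mean a group $\Z^2\rtimes_U\Z$, where $U\in\mathrm{GL}_2(\Z)$ has an eigenvalue $\mu$ with $|\mu|>1$.

\begin{corollary}
Let $G$ be the fundamental group of a closed 3-manifold. If $G$ contains no Sol lattice, then $\CWP(G)\in\mathsf P$. Otherwise, polynomial identity testing for skew arithmetic circuits over $\Z$ reduces in polynomial time to $\CWP(G)$.
\end{corollary}

\begin{proof}
Suppose that $G$ contains no Sol lattice. Polynomial time solvability of the compressed word problem is preserved by finite extensions and free products \cite{Loh14}. So we may assume that the manifold is orientable, prime and aspherical,
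and we may pass to finite covers. If it is hyperbolic or has a hyperbolic piece, then $G$ is virtually special \cite{Agol,PW}, and \cite{Loh14} applies. By geometrization (see \cite{AFW,KL}), two cases remain after passing to a finite cover.
\begin{enumerate}[(i)]
\item The manifold is a circle bundle over a closed orientable surface of positive genus. We cut it along the torus over a nonseparating simple closed curve.
\item The manifold is not geometric, and its canonical tori cut it into products of a surface with a circle.
\end{enumerate}
In both cases the edge groups are $\Z^2$ and the vertex groups are $F\times\Z$ with $F$ free. The latter are HNN-extensions of $\Z$ and lie in $\mathcal C$ by Theorem~\ref{T closure}.
In case (i) the curve is undistorted in the surface group. The fibre is at most quadratically distorted in $G$, since it is central and the surface group has an at most quadratic Dehn function. So the edge group is at most quadratically distorted.
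In case (ii) the universal cover is bilipschitz to that of a compact nonpositively curved manifold, by a map that preserves the canonical decomposition \cite[Theorem~1.1]{KL}. So the edge groups are undistorted.
In both cases $G\in\mathcal C$ by Theorem~\ref{T closure}.

Now suppose that $\Z^2\rtimes_U\Z\le G$. Identity testing for skew circuits reduces to $\CWP(\Z\wr\Z)$ \cite{KoLo}. A word of length $L$ in $\Z\wr\Z$ represents a pair $(f,j)$, where $f$ is a Laurent polynomial whose integer coefficients are at most $L$ in absolute value.
Fix $0\ne v\in\Z^2$, choose $k=O(\log L)$ with $|\mu|^k>L+1$, and apply the homomorphism $(f,j)\mapsto(f(U^k)v,kj)$ to the SLP. Since $\mathbb Q[U]\cong\mathbb Q(\mu)$ is a field, $f(U^k)v=0$ implies $f(\mu^k)=0$. By the choice of $k$ this forces $f=0$.
So the image of the word is trivial if and only if the word is trivial. \qed
\end{proof}

\section{Arbitrary associated subgroups}\label{S random}

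In this section $H$ is finitely generated, $A_1,\ldots,A_r$ are arbitrary subgroups of $H$, and
\begin{equation}\label{E central}
G=\langle H,t_1,\ldots,t_r\mid t_i^{-1}at_i=a\ (1\le i\le r,\ a\in A_i)\rangle .
\end{equation}

\begin{theorem}\label{T random}
$\CWP(G)$ can be solved in randomized polynomial time with bounded error, using oracles for $\CWP(H)$ and the problems $\DMP(H,A_i)$. Conversely, each of these problems reduces to $\CWP(G)$.
\end{theorem}

The converse holds because $h\in H$ lies in $A_i$ if and only if it commutes with $t_i$.

Let $\pi:G\to H$ be the retraction that deletes the stable letters. If $c\in H$ matches $x[:i]$ with $y[:i]$, then $y[:i+1]^{-1}c\,x[:i+1]$ lies in $H$ and is not changed by $\pi$. By induction on $i$, the question whether $c$ matches $x$ with $y$ is not affected if we
apply $\pi$ everywhere. So we now let a step $(s,h,s')$ represent $h$, and we take as edges the pairs $(hA_s,s)$ with $h\in H$. Then a single equation $g\,\eg_k(X)=\eg_{k'}(V)$, with $g\in H$ given by an SLP, can be checked with one oracle query.

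\begin{lemma}\label{L random}
Given SLPs for tracks $x,y$ of the same length, an SLP for $c\in H$, and a number $\rho$ in unary, one can test in randomized polynomial time with the oracles whether $c$ matches $x$ with $y$. The error probability is at most $n2^{-\rho}$, where $n$ is the number of variables in Chomsky normal form.
\end{lemma}

\begin{proof}
We keep a list of claims of two kinds. An \emph{occurrence claim} $(X,V,i,g)$ says that $g\,\eg_k(X)=\eg_{i+k}(V)$ for $0\le k\le|X|$. A \emph{fixing claim} $(X,g)$ says that $g$ fixes all edges of $X$. Elements of $H$ are stored as variables of one growing SLP.
We start with one occurrence claim. A statement
\begin{equation}\label{E statement}
g\,\eg_k(X)=\eg_{k+e}(X)\quad\text{for all $k$ with }k_1\le k\le k_2\qquad(k_1<k_2,\ e\ge0)
\end{equation}
can be turned into at most $2n$ claims by writing $X[k_1:k_2]$ as a product of variables and using (\ref{E edges}). For $e>0$ we get occurrence claims for variables shorter than $X$. For $e=0$ we get fixing claims for conjugates of $g$.

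\smallskip\noindent\emph{Removing the occurrence claims.}
This phase is deterministic and preserves the truth value of the list. We treat the variables $X$ in order of decreasing length $L=|X|$. If $L<2n+2$, the claims $(X,\ldots)$ are checked directly. Otherwise let $\delta=\lfloor L/(2n+2)\rfloor$ and $\eg_k=\eg_k(X)$.

We move each claim $(X,V,i,g)$ down to the lowest possible $V$, adjusting $i$ and $g$. Then $V\to V_1V_2$ with $i<|V_1|<i+L$. For each $V$ we divide the claims into at most $4n+4$ classes, such that within a class the positions differ by at most $\delta$.
In a class we keep claims $(X,V,i_1,g_1)$ and $(X,V,i_2,g_2)$ with the least and the greatest position. Given these two, any other claim $(X,V,i,g)$ of the class holds if and only if $g_1^{-1}g$ is an $(i-i_1)$-shift of $X$ and $g^{-1}g_2$ is an $(i_2-i)$-shift of $X$.
Indeed, these conditions express the claim for $k\le L-(i-i_1)$ and for $k\ge i_2-i$, respectively. Each claim we keep is split into two along the production of $X$.

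We are left with statements ``$y_j$ is a $d_j$-shift of $X$'', where $0\le d_j\le\delta$. If all $d_j$ are $0$, they are fixing claims. Otherwise assume $d_1>0$. We compute $z$ and $e\ge1$ such that $e$ divides all $d_j$, and the statements imply that $z$ is an $e$-shift of $X[:L']$, where $L'=L-n\delta$.
Start with $z=y_1$, $e=d_1$ and $K=L$. Suppose that $z$ is an $e$-shift of $X[:K]$ and that $e$ does not divide $d_j$. Write $d_j=qe+e'$ with $q\ge0$ and $0<|e'|\le e/2$. Then $z^{-q}y_j\eg_k=\eg_{k+e'}$ whenever $k$ and $k+e'$ lie in $[0,K-\delta]$. So $z^{-q}y_j$ or its inverse is an $|e'|$-shift of $X[:K-\delta]$, and we continue with this shift.
Since $e$ is at least halved, this happens at most $n$ times.

We keep the statement for $y_1$ and add the statement for $z$. Both have the form (\ref{E statement}). Given these two, the statement for $y_j$ can be rewritten as follows. For $0\le k\le L'-\delta$, the equation $y_j\eg_k=\eg_{k+d_j}$ says that $z^{-d_j/e}y_j$ fixes $\eg_k$.
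For $L'-\delta\le k\le L-d_j$, choose $q$ with $n\delta\le qd_1<(n+1)\delta$ and let $k'=k-qd_1$. Then $k'\ge0$ and $k'+d_j\le L'$. Hence $\eg_k=y_1^q\eg_{k'}$ and $\eg_{k+d_j}=y_1^qz^{d_j/e}\eg_{k'}$, and the equation says that $z^{-d_j/e}y_1^{-q}y_jy_1^q$ fixes $\eg_{k'}$.
Thus the statement for $y_j$ becomes $O(n)$ fixing claims.

Each variable creates $O(n^2)$ occurrence claims for shorter variables, however many it received. So there are $O(n^3)$ occurrence claims and $O(n^4)$ fixing claims in total.

\smallskip\noindent\emph{Removing the fixing claims.}
Again we treat the variables in order of decreasing length. Claims for single steps are checked directly. For $X\to X_1X_2$ with claims $(X,g_1),\ldots,(X,g_m)$, we form $\rho$ independent random subproducts $g=g_1^{e_1}\cdots g_m^{e_m}$, where the $e_j$ are uniform bits.
We replace the claims by $(X_1,g)$ and $(X_2,X_1^{-1}gX_1)$ for these $\rho$ elements $g$. True claims lead to true claims. Let $S$ be the subgroup that fixes all edges of $X$, and suppose that $j$ is maximal with $g_j\notin S$. Of two subproducts that differ only in $e_j$, at most one lies in $S$ \cite{BCFLS}.
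So a false claim survives with probability at least $1-2^{-\rho}$, which gives the error bound.

We introduce polynomially many elements of $H$. Each is a product of polynomially many powers of earlier ones, with exponents of $O(n)$ bits. Hence the SLP that stores them has polynomial size. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{T random}.}
We proceed as in Lemma~\ref{L reduce} and use Lemma~\ref{L random} in the binary search. The element $\varphi_s(c)=c=y_2z_1$ lies in $H$, so it is represented by the word $\pi(y_2z_1)$. We insert this word. Then $X'$ arises from $X$ by deleting some stable letters, and the inserted word is a factor of $\pi(X)$ whose ends we can compute.
So we need one copy of $\dA$ with the stable letters deleted, and one further production of bounded length for each $X$. This bound holds whether or not the tests err. There are polynomially many tests, and a polynomial $\rho$ makes the total error probability less than $1/3$.
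Finally we apply Britton's lemma and the oracle for $\CWP(H)$. \qed

\medskip
For example, if $A_1$ is the centralizer of a finite subset of $H$ and $r=1$, then the oracle $\CWP(H)$ is enough. The theorem also covers the double $H*_{A_1}H$, which is the subgroup $\langle H,t_1^{-1}Ht_1\rangle$ of $G$. For general isomorphisms $\varphi_i$ we obtain:

\begin{corollary}
Let $G$ be any HNN-extension (\ref{HNN}). Let $Q\ge H$ be a finitely generated group with elements $q_i$ such that $q_i^{-1}aq_i=\varphi_i(a)$ for $a\in A_i$. Then $\CWP(G)$ can be solved in randomized polynomial time with oracles for $\CWP(Q)$ and the problems $\DMP(Q,A_i)$.
\end{corollary}

\begin{proof}
The assignment $t_i\mapsto t_iq_i$ defines a homomorphism from $G$ to the group (\ref{E central}) with base group $Q$. It is the identity on $H$ and maps reduced words to reduced words. Hence it is injective. \qed
\end{proof}

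\section{Limits of transfer theorems}\label{S limits}

We first show that Theorem~\ref{T nilpotent} fails without tameness, and that polynomial distortion does not suffice without nilpotency. The same examples show that Theorem~\ref{T random} fails for general $\varphi_i$.

\begin{proposition}
There are HNN-extensions $G=\langle H,t\mid t^{-1}at=\varphi(a)\ (a\in A)\rangle$ of each of the following two kinds:
\begin{enumerate}[(a)]
\item $A$ is infinite cyclic;
\item $A=\varphi(A)$ is free of rank three and polynomially distorted in $G$;
\end{enumerate}
such that $\CWP(H)\in\mathsf{EXPTIME}$ and $\CWP(G)\notin\mathsf{EXPTIME}$. With an oracle for $\CWP(H)$, one can decide in polynomial time whether an SLP over $H$ lies in $A$ or $\varphi(A)$, and rewrite it over the generators of that subgroup.
Hence $\CWP(G)$ has no polynomial time reduction, deterministic or randomized, to these problems for $H$.
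\end{proposition}

\begin{proof}
For (a) let $A=\langle x\rangle$ and $\varphi(x)=x^2$. For (b) let $A$ be free on $a,b,x$ and $\varphi(a)=a$, $\varphi(b)=ba$, $\varphi(x)=xb$. Let $w_k$ be the freely reduced word for $\varphi^k(x)$. Every SLP for $w_k$ in Chomsky normal form has at least $k-1$ variables.
In (a) this holds because $|w_k|=2^k$. In (b), $w_k$ contains the factors $ba^jb$ for $0\le j\le k-2$. Each of them crosses the boundary between $Y$ and $Z$ in some production $X\to YZ$, and each such boundary is crossed by at most one of them.

By the time hierarchy theorem there is a set $S\subseteq\mathbb N$ such that $k\in S$ can be decided in time $2^{O(k)}$, but $S$, in binary notation, is not in $\mathsf{EXPTIME}$. Let $F=A*\langle y\rangle$ and
$$U=\langle w_k^{-1}yw_k\ (k\in S)\rangle,\qquad H=\langle F,q\mid q^{-1}uq=u\ (u\in U)\rangle .$$
The elements $g^{-1}yg$ with $g\in A$ form a free basis of the normal closure of $y$ in $F$. Hence $q$ commutes with $w_k^{-1}yw_k$ if and only if $k\in S$. In $G$ we have $w_k=t^{-k}xt^k$, and this word has an SLP of size $O(\log k)$. So $S$ reduces to $\CWP(G)$.

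To solve $\CWP(H)$ for an SLP of size $n$, we expand it and apply Britton reductions, which only delete letters $q^{\pm1}$. Each test for membership in $U$ concerns the projection to $F$ of a factor of the input. We write it as a product of elements $g^{-1}y^{\pm1}g$ and an element of $A$, and cancel freely.
It remains to decide which of the $g$ lie in $\{w_k\mid k\in S\}$. Each $g^{-1}$ is the projection to $A$ of a factor of the input, so the freely reduced word for $g$ has an SLP of size polynomial in $n$ \cite{Loh06,Schl08}. Thus $g=w_k$ is possible only for polynomially bounded $k$, and exponential time suffices.

Killing $y$ and $q$ retracts $H$ onto $A$. An element lies in $A$ if and only if it equals its image, and in (a) membership in $\varphi(A)$ is an additional parity test. This gives the statement on membership.
In (b), killing $y$ and $q$ also retracts $G$ onto $A\rtimes_\varphi\Z$. There $A$ is polynomially distorted, since the powers of $\varphi$ and $\varphi^{-1}$ increase lengths only polynomially. \qed
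\end{proof}

The randomization in Theorem~\ref{T random} cannot be removed either.

\begin{proposition}
The free group $H=F(a,y)$ has a subgroup $A$ such that $G=\langle H,t\mid t^{-1}ut=u\ (u\in A)\rangle$ does not satisfy $\CWP(G)\le_T^P\{\CWP(H),\DMP(H,A)\}$.
\end{proposition}

\begin{proof}
The normal closure $K$ of $y$ is free on the elements $x_i=a^{-i}ya^i$. For $S\subseteq\mathbb N$ let $\chi_S:K\to\Z/2\Z$ map $x_i$ to $1$ exactly if $i\in S$, and let $A=\ker\chi_S$. Put $u_N=a^N(ta)^N$ and $w_N=u_N^{-1}yu_Nx_{2N}^{-1}$. The word $w_N$ has an SLP of size $O(\log N)$.
By Britton's lemma, $w_N=1$ in $G$ if and only if $S\cap[N,2N)=\emptyset$.

We construct $S$ in stages, one for each polynomial time oracle machine. Before a stage, $S$ is finite and lies in a finite initial segment of $\mathbb N$ on which it will not be changed any more. Choose $N$ beyond this segment and so large that the machine makes fewer than $N$ queries on the SLP for $w_N$. Run it with the current $S$.
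If it rejects, we leave $S$ as it is. If it accepts, consider the equations $\chi_{S'}(g)=0$ for all queried elements $g\in K$. These are fewer than $N$ homogeneous linear equations for a set $S'\subseteq[N,2N)$. So they have a nonempty solution, which we add to $S$. No oracle answer changes.
In both cases the machine is wrong on $w_N$. We enlarge the segment so that it contains $[0,2N)$ and all $i\ge0$ for which $x_i$ occurs in a queried element of $K$. \qed
\end{proof}

\section{Open Problems}

Theorem~\ref{T nilpotent} says exactly when compressed membership in virtually nilpotent associated subgroups is tractable. It does not settle the compressed word problem for individual groups whose associated subgroups are not tame, such as $\langle a,t\mid t^{-1}at=a^2\rangle$ and the Sol lattices.
In $\langle a,t\mid t^{-1}a^2t=a^3\rangle$ the subgroup $\langle a\rangle$ is exponentially distorted, but we do not know whether it is tame. If it is, then the compressed word problem for this group is in $\mathsf P$.

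We also do not know whether the reduction in Theorem~\ref{T random} can be made deterministic when the $A_i$ are finitely generated. The question of \cite{HL} about HNN-extensions of semigroups is not addressed here.

\end{document}
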